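\documentclass[11pt,reqno]{amsproc}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[defn]{Remark}
\numberwithin{equation}{section}
\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\Co}{{\rm Coeff}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Poles of non-symmetric Macdonald polynomials and stochastic dualities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order and the leading coefficient of every resonant pole of every non-symmetric Macdonald polynomial. This settles a conjecture of Chen, de Gier and Wheeler: for $n$ variables and $q=t^{-a/b}$ in lowest terms, it is true if and only if $a=1$ or $n<2a$. A corrected statement holds without restriction, and yields duality functions for multi-species exclusion processes of any rank. We also find the pole orders of the symmetric Macdonald polynomials.
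\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Duality relates observables of a particle system to those of a second, often smaller, system. For the asymmetric simple exclusion process (ASEP) the basic examples are in \cite{schuetz,bcs}, and multi-species (mASEP) versions have been derived from quantum group symmetry in \cite{kuan,FKZ}. Chen, de Gier and Wheeler \cite{CGW} proposed a different source of dualities: the leading coefficients of the ASEP polynomials $f_\mu$ of \cite{CanGW} at their poles $q=t^{-m}$. Their general scheme \cite[Theorems 3.11 and 3.12]{CGW} rests on the following statement about the non-symmetric Macdonald polynomials $E_\mu$.

\medskip\noindent
{\bf Conjecture} \cite[Conjecture 3.8]{CGW}. {\it Let $m\in\mathbb{Q}_{>0}$. If $E_\mu$ has a pole of order $p$ at $q=t^{-m}$, then $\lim_{q\to t^{-m}}(1-qt^m)^pE_\mu$ is proportional to $E_\nu(z;t^{-m},t)$, for a unique $\nu$ such that $E_\nu$ has no pole there.}
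\medskip

They proved it when $p$ equals the number of compositions below $\mu$ with the same specialized eigenvalues, and carried out the scheme for two families of compositions.

The order $p$ has itself been known only in special cases. Knop's integrality theorem \cite{knop} bounds it by a number of vanishing hook factors, and Dunkl \cite{dunkl} related hooks to coincidences of eigenvalues. The bound need not be attained for a fixed number of variables, as Feigin, Jimbo, Miwa and Mukhin observed for Jack polynomials \cite{FJMM1}. Absence of poles has been proved for admissible partitions \cite{FJMM2}, for admissible compositions by Kasatani \cite{kas}, and for staircases and related shapes in \cite{CD,CGL}.

\subsection{Results}

We show that the order of the pole of $E_\mu$ is always
\[
p(\mu)=H(\mu)-W(\mu),
\]
where $H$ counts resonant hooks and $W$ is the largest number of disjoint wheels in $\mu$, in the sense of \cite{kas} (Theorem \ref{thm:order}). The leading coefficient is an explicit linear combination of pole-free $E_\nu$ (Theorem \ref{thm:reduction}). More than one term can occur. For example, at $q=t^{-2}$,
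\begin{equation}\label{eq:example}
\lim_{q\to t^{-2}}(1-qt^2)E_{(0,1,2,3)}=t(1-t)\big(E_{(1,1,1,3)}+E_{(0,2,2,2)}\big).
\end{equation}
For $m=a/b$ in lowest terms, the conjecture holds for all $\mu$ of length $n$ exactly when $a=1$ or $n<2a$ (Theorem \ref{thm:range}). The single-sector expansion of \cite[Theorem 3.11]{CGW} has the same range of validity (Theorem \ref{thm:sector}). Nevertheless, every pole produces a duality (Theorem \ref{thm:duality}). Section \ref{se:sym} treats symmetric polynomials.

The method is to convert questions about poles into questions about polynomial interpolation on a finite set of Hamiltonian paths. Filtering functions on a finite set by degree is an idea familiar from \cite{GP}. For $a=1$ our sets are the torus fixed points of regular nilpotent Hessenberg varieties, whose cohomology \cite{AHHM} guided the argument, and Lemma \ref{lem:sum} is modelled on equivariant localization. The proofs use no geometry.

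\subsection{Notation and conventions}

We write $\mu^+$ and $\mu^-$ for the decreasing and increasing rearrangements of $\mu=(\mu_1,\dots,\mu_n)$. The set $\sigma(\mu)$ of all rearrangements is the {\it sector} of $\mu$, and $\mu$ is an {\it anti-partition} if $\mu=\mu^-$. We write $\nu\prec\mu$ if $\nu^+<\mu^+$, or if $\nu^+=\mu^+$ and $\nu<\mu$, where $<$ is dominance. Put
\[
\xi_i=\mu_i-\frac{i}{n+1},\qquad w_\mu(i)=\#\{j:\xi_j\geq\xi_i\},\qquad
A_\mu(i,d)=\#\{j:\xi_i-d<\xi_j<\xi_i\}.
\]
We call $w_\mu(i)$ the {\it rank} of $i$. Let $s_i$ exchange $z_i$ and $z_{i+1}$, let $(\omega g)(z)=g(qz_n,z_1,\dots,z_{n-1})$, and set
\[
T_i=t-\frac{tz_i-z_{i+1}}{z_i-z_{i+1}}(1-s_i),\qquad
Y_i=t^{i-n-1}\,T_i\cdots T_{n-1}\,\omega\,T_1^{-1}\cdots T_{i-1}^{-1}.
\]
The $Y_i$ are triangular on monomials with respect to $\prec$, and $E_\mu$ is defined by
\[
E_\mu=z^\mu+\sum_{\nu\prec\mu}(*)\,z^\nu,\qquad Y_iE_\mu=q^{\mu_i}t^{-w_\mu(i)}E_\mu .
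\]
The identity $E_{\mu+(1^n)}=z_1\cdots z_nE_\mu$ extends the definition to $\mu\in\mathbb{Z}^n$. For $\mu$ with non-negative parts, let
\[
h_\mu=\prod_{i=1}^n\prod_{d=1}^{\mu_i}\big(1-q^dt^{A_\mu(i,d)}\big),\qquad
\cE_\mu=t^{\sum_r(r-1)\mu^+_r}\,\frac{E_\mu}{h_\mu}.
\]
Here $h_\mu$ is the hook product $d'_\mu$ of \cite{marshall}. We need two known identities for the symmetric Macdonald polynomials $P_\lambda$:
\begin{equation}\label{eq:known}
P_\lambda=h_\lambda\sum_{\mu\in\sigma(\lambda)}\frac{E_\mu}{h_\mu},\qquad
\sum_\lambda t^{\sum_r(r-1)\lambda_r}\frac{P_\lambda}{h_\lambda}=\prod_{i=1}^n\frac1{(z_i;q)_\infty}.
\end{equation}
The first is in \cite[Section 2]{marshall}. The second is the Cauchy identity with one alphabet specialized to $(1,t,t^2,\dots)$ \cite[VI, (4.13), (6.17), (6.19)]{mac}. Together they give
\begin{equation}\label{eq:euler}
\sum_{\mu\in\mathbb{Z}_{\geq0}^n}\cE_\mu=\prod_{i=1}^n\frac1{(z_i;q)_\infty}.
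\end{equation}

Let $\Bbbk$ be the algebraic closure of $\mathbb{C}(t)$. Throughout we fix integers $a,b\geq1$, put $m=a/b$, and fix $q_0\in\Bbbk^\times$ such that
\[
q_0^{\,d}\,t^{h}=1\iff(d,h)\in\mathbb{Z}\cdot(b,a).
\]
For coprime $a,b$ one may take $q_0=t^{-m}$. Non-coprime pairs account for the resonances twisted by roots of unity, and by \cite{knop} every pole in $q$ is at such a point $q_0$. We write
\[
\Co_p[g]=\lim_{q\to q_0}(1-q/q_0)^pg,
\]
and call $\mu$ {\it regular} if $E_\mu$ has no pole at $q_0$.

\section{Paths and wheels}

This section is purely combinatorial. We describe the compositions whose eigenvalues collide at $q_0$, and prove the facts about them that control the poles.

\subsection{The graph of a composition}

\begin{defn}
The directed graph $\Gamma_\mu$ has vertices $1,\dots,n$. The vertex $i$ has colour $w_\mu(i)\bmod a$ and height $x_i=m\xi_i+w_\mu(i)$. There is an arrow $i\to j$ when
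\[
{\rm colour}(j)={\rm colour}(i)+1\qquad\text{and}\qquad x_j<x_i+1 .
\]
A wheel is a directed cycle of length $a$ (a loop, if $a=1$), and $W(\mu)$ is the largest number of pairwise vertex-disjoint wheels. We also set
\[
H(\mu)=\#\{(i,l):l\geq1,\ A_\mu(i,bl)=al-1\},\qquad
c(\mu)=\#\{(i,l):l\geq1,\ A_\mu(i,bl)=al\}.
\]
The fibre $F(\mu)$ is the set of $\nu\in\mathbb{Z}^n$ with $q_0^{\nu_i}t^{-w_\nu(i)}=q_0^{\mu_i}t^{-w_\mu(i)}$ for all $i$.
\end{defn}

If $w_\mu(j)-w_\mu(i)=al+e$ with $l\in\mathbb{Z}$ and $e\in\{0,1\}$, then
\begin{equation}\label{eq:height}
x_j-x_i-e=m(\xi_j-\xi_i+bl).
\end{equation}
This is non-zero for $i\neq j$, so the comparisons of heights made below are never ties.

\begin{lem}\label{lem:paths}
All $\nu\in F(\mu)$ have the same colours, heights and graph $\Gamma$. Listing the vertices in order of rank $w_\nu$ is a bijection from $F(\mu)$ to the Hamiltonian paths of $\Gamma$ that start with colour $1$.
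\end{lem}

\begin{proof}
Membership of $F(\mu)$ means that $(\nu_i-\mu_i,\,w_\mu(i)-w_\nu(i))\in\mathbb{Z}\cdot(b,a)$ for all $i$. This says exactly that colours and heights agree. By \eqref{eq:height}, vertices of consecutive ranks are joined by an arrow.

Conversely, given such a path, let $w(i)$ be the position of $i$ on it, and put $\nu_i=\mu_i+(w_\mu(i)-w(i))/m\in\mathbb{Z}$. Then $x_i=m\xi_i(\nu)+w(i)$, so the arrows of the path say that $\xi(\nu)$ decreases along it. Hence $w_\nu=w$ and $\nu\in F(\mu)$.
\end{proof}

An ordered pair $(i,j)$ with ${\rm colour}(j)={\rm colour}(i)+1$ is {\it missing} if it is not an arrow. The following numbers depend only on the fibre:
\[
D=\#\{i<j\text{ of equal colour}\}-\#\{\text{missing pairs}\},\qquad N=D+\lfloor n/a\rfloor-W .
\]

\subsection{Hooks and wheels}

In this subsection we label the vertices by their ranks in $\mu$. Congruences are modulo $a$. A pair $(r,s)$ with $s\equiv r+1$ is {\it forward} if $s>r$, and {\it backward} if $s\leq r$. An {\it ascent} is a pair $r<s$ with $r\equiv s$ and $x_r<x_s$.

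\begin{lem}\label{lem:count}
We have
\begin{align}
H(\mu)&=\#\{\text{backward arrows}\}-\#\{\text{ascents}\},\label{eq:H}\\
c(\mu)&=\#\{\text{ascents }(r,s):s=n\text{ or }r\to s+1\}
=\#\{\text{ascents}\}-\#\{\text{missing forward pairs}\}.\label{eq:c}
\end{align}
Consequently $N-c(\mu)=H(\mu)-W(\mu)$.
\end{lem}

\begin{proof}
Let $s=r+al$ with $l\geq1$, and use \eqref{eq:height}. We have $A_\mu(r,bl)=al-1$ exactly when $s-1$ is the last rank with $\xi_{s-1}>\xi_r-bl$. This means that $s-1\to r$ is an arrow and that $(r,s)$ is not an ascent (the latter being automatic if $s=n+1$). Every ascent $(r,s)$ has $x_r<x_s<x_{s-1}+1$, so it gives the backward arrow $s-1\to r$. This proves \eqref{eq:H}.

Likewise $A_\mu(r,bl)=al$ exactly when $(r,s)$ is an ascent and either $s=n$ or $r\to s+1$. If a forward pair $(r,s+1)$ is missing, then $x_s>x_{s+1}-1>x_r$, so $(r,s)$ is an ascent. This proves \eqref{eq:c}.

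Adding the two formulae, $H+c$ is the number of backward pairs minus the number of all missing pairs. There are $\sum_{l\geq1}\max(n+1-al,0)$ backward pairs, which exceeds the number of pairs of equal colour by $\lfloor n/a\rfloor$. Hence $H+c=N+W$.
\end{proof}

\begin{lem}\label{lem:HW}
For every $\mu$ we have $H(\mu)\geq W(\mu)$.
\end{lem}

\begin{proof}
First note that a vertex set which admits a permutation along arrows is a disjoint union of wheels. Indeed, its colour classes have a common size $k$. List each class by decreasing height. The last $k-j+1$ vertices of one class have distinct images, all of which are out-neighbours of its $j$-th vertex. One of these images is at least as high as the $j$-th vertex of the next class. So the $j$-th vertices of the classes form a wheel.

Let $W_u$ and $H_u$ be the wheel number and the right hand side of \eqref{eq:H} for the subgraph on $\{1,\dots,u\}$. Then $W_u\leq W_{u-1}+1$ and $H_u-H_{u-1}=|Q|-|U|$, where
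\[
Q=\{r\leq u:u\to r\},\qquad U=\{r<u:r\equiv u,\ x_r<x_u\}.
\]
If $r\in U$ then $x_{r+1}<x_r+1<x_u+1$, so $U+1\subseteq Q$. It therefore suffices to show that $W_u=W_{u-1}$ when $Q=U+1$. This case cannot occur for $a=1$, where $Q\supseteq U\cup\{u\}$. So let $a\geq2$.

Take $W_u$ disjoint wheels, with vertex set $X$ and successor map $\tau$, and suppose $u\in X$. For $r\in X\cap(U\cup\{u\})$ we have $\tau(r)\in Q$, hence $\tau(r)-1\in U$. Put $r_0=u$, and $r_{j+1}=\tau(r_j)-1$ for as long as $r_j\in X$. This rule is injective and $u\notin U$, so the sequence has no repetitions. It ends at some $r_J\in U\setminus X$.

Now modify $\tau$ by sending $r_j$ to $r_j+1$ for $1\leq j\leq J$, and $\tau^{-1}(u)$ to $r_J$. The last pair is an arrow because $r_J$ is lower than $u$. We obtain a permutation of $(X\setminus\{u\})\cup\{r_J\}$ along arrows, and hence $W_u$ disjoint wheels that avoid $u$.
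\end{proof}

\subsection{Polynomial functions on a fibre}

Fix a fibre $F$. Let $V_d$ be the space of functions $F\to\Bbbk$ given by polynomials of degree at most $d$ in $w_\nu(1),\dots,w_\nu(n)$, with $V_d=0$ for $d<0$. Since $m\nu_i+w_\nu(i)$ is constant on $F$, one may equally use polynomials in $\nu_1,\dots,\nu_n$.

Order $F$ totally: $\kappa\lhd\nu$ if, at the last position where the two paths differ, the vertex of $\nu$ is the higher one. For $\kappa\in F$ with path $(i_1,\dots,i_n)$, define
\[
g_\kappa(\nu)=\prod_{(r,s)}\big(w_\nu(i_r)-s\big),
\]
the product being over the ascents $(r,s)$ of $\kappa$ such that $s=n$ or $i_r\to i_{s+1}$. By \eqref{eq:c}, $g_\kappa\in V_{c(\kappa)}$.

\begin{lem}\label{lem:tri}
We have $g_\kappa(\kappa)\neq0$, and $g_\kappa(\nu)=0$ for $\nu\lhd\kappa$. The $g_\kappa$ form a basis of the functions on $F$, and every function on $F$ lies in $V_N$.
\end{lem}

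\begin{proof}
At $\kappa$ the factors are $r-s\neq0$. If $\nu\lhd\kappa$ and the paths last differ at position $s$, then the vertex of $\nu$ there is some $i_r$ with $r<s$. It has the colour of $i_s$, is lower than $i_s$, and points to $i_{s+1}$ if $s<n$. So $(r,s)$ contributes a vanishing factor. The basis property follows by triangularity. Finally $c(\kappa)\leq N$, by Lemmas \ref{lem:count} and \ref{lem:HW}.
\end{proof}

The degree $N$ cannot be lowered at any point of $F$. To see this, define
\[
\Phi(\nu)=\frac{\prod_{(i,j)\text{ missing}}\big(w_\nu(j)-w_\nu(i)-1\big)}{\prod_{i<j\text{ of equal colour}}\big(w_\nu(i)-w_\nu(j)\big)} .
\]
This is non-zero on $F$, because a path uses no missing pair.

\begin{lem}\label{lem:sum}
For all $f\in V_{N-1}$ we have $\sum_{\nu\in F}\Phi(\nu)f(\nu)=0$.
\end{lem}

\begin{proof}
We may assume that $f$ is given by a homogeneous polynomial. Consider
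\[
G(u,\varepsilon)=\sum_w f(u_{w(1)},\dots,u_{w(n)})\,
\frac{\prod_{(i,j)\text{ missing}}(u_{w(j)}-u_{w(i)}-\varepsilon)}{\prod_{i<j\text{ of equal colour}}(u_{w(i)}-u_{w(j)})},
\]
summed over permutations $w$ with $w(i)\equiv{\rm colour}(i)$ for all $i$. This is an antisymmetrization divided by a product of Vandermonde determinants. It is therefore a polynomial, homogeneous of degree $\deg f-D<\lfloor n/a\rfloor-W$. At $u_r=r$, $\varepsilon=1$ only Hamiltonian paths contribute, and we obtain the sum in the statement.

Substitute $u_r=v_{\lceil r/a\rceil}+r\varepsilon$, with new variables $v_l$. No denominator vanishes at $\varepsilon=0$. Fix $w$, and consider the preimages under $w$ of the $\lfloor n/a\rfloor$ blocks $\{(l-1)a+1,\dots,la\}$. At most $W$ of them are wheels. Each of the others contains a missing pair, whose factor becomes $0$ or $-a\varepsilon$. So the substituted polynomial is divisible by $\varepsilon^{\lfloor n/a\rfloor-W}$, and vanishes by its degree. Now put $v=0$, $\varepsilon=1$.
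\end{proof}

\section{Reduction}

We now show that poles are measured by degrees of functions on a fibre. Translating by $(1^n)$ changes neither the poles nor the quantities of the previous section. Call a fibre {\it large} if all parts of all its members are at least $bn$; any fibre becomes large after translation. On a large fibre, $h_\mu$ vanishes at $q_0$ to order exactly $c(\mu)$.

Put $q=q_0(1-\eta)$, $R=\Bbbk[[\eta]]$ and $K=\Bbbk((\eta))$.

\begin{prop}\label{prop:lattice}
Let $F$ be a large fibre, $f:F\to\Bbbk$ a function, and $d\in\mathbb{Z}$. Then $\eta^d\sum_{\nu\in F}f(\nu)\cE_\nu$ has coefficients in $R$ if and only if $f\in V_d$.
\end{prop}

\begin{proof}
The members of $F$ have a common degree. Let $\mathcal{P}$ be the $R$-module of homogeneous polynomials of that degree; it is stable under the $Y_i$. Let $\pi$ be the projection of $K\otimes\mathcal{P}$ that fixes $E_\nu$ for $\nu\in F$ and kills the other $E_\nu$. A generic $\Bbbk$-linear combination of the $Y_i$ has eigenvalues in $R$ which separate the fibres modulo $\eta$. Hence $\pi$ is a polynomial over $R$ in this operator, and
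\[
L:=\pi\mathcal{P}=\mathcal{P}\cap\bigoplus_{\nu\in F}KE_\nu .
\]
Refine $\prec$ to a total order. If an element of $L$ has leading term $\alpha E_\kappa$, then $\alpha$ is its coefficient of $z^\kappa$, so $\alpha\in R$. The element $\pi z^\kappa$ has leading term $E_\kappa$. Thus $\{\pi z^\kappa\}_{\kappa\in F}$ is an $R$-basis of $L$, with determinant $1$ relative to $\{E_\kappa\}_{\kappa\in F}$.

The right hand side of \eqref{eq:euler} has coefficients in $R$, since $q_0$ is not a root of unity. Applying $\pi$ to the appropriate homogeneous part gives $\sum_{\nu\in F}\cE_\nu\in L$.

Let $y_i\in\Bbbk$ be the common value of $q_0^{\nu_i}t^{-w_\nu(i)}$ on $F$. The operator $Y_i/y_i-1$ is nilpotent on $L/\eta L$. So $\log(Y_i/y_i)$ is a well defined endomorphism of $L$, and it multiplies $E_\nu$ by $\nu_i\log(1-\eta)$. Therefore the map $E_\nu\mapsto\eta\nu_iE_\nu$ preserves $L$. Applying such maps to $\sum_\nu\cE_\nu$ proves the ``if'' statement.

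In particular, $L$ contains the elements
\[
e_\kappa=\eta^{c(\kappa)}\sum_{\nu\in F}g_\kappa(\nu)\,\cE_\nu,\qquad\kappa\in F .
\]
By Lemma \ref{lem:tri} their matrix relative to $\{E_\nu\}$ is triangular. Its diagonal entries are units of $R$, because $h_\kappa$ has order $c(\kappa)$. Comparing determinants with the basis $\{\pi z^\kappa\}$, we see that the $e_\kappa$ are also an $R$-basis of $L$.

Finally, write $f=\sum_\kappa\alpha_\kappa g_\kappa$ with $\alpha_\kappa\in\Bbbk$. Then
\[
\eta^d\sum_\nu f(\nu)\cE_\nu=\sum_\kappa\alpha_\kappa\,\eta^{d-c(\kappa)}e_\kappa .
\]
If this lies in $L$, then $\alpha_\kappa=0$ whenever $c(\kappa)>d$, and so $f\in V_d$.
\end{proof}

\begin{thm}\label{thm:order}
For every $\mu$, the pole of $E_\mu$ at $q=q_0$ has order exactly
\[
p(\mu)=H(\mu)-W(\mu)=N-c(\mu).
\]
In particular, $\mu$ is regular if and only if $H(\mu)=W(\mu)$.
\end{thm}

\begin{proof}
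Make the fibre large. The indicator function of $\mu$ lies in $V_N$ by Lemma \ref{lem:tri}, and not in $V_{N-1}$ by Lemma \ref{lem:sum}. By Proposition \ref{prop:lattice}, $\cE_\mu$ has a pole of order exactly $N$. Multiply by $h_\mu$ and use Lemma \ref{lem:count}.
\end{proof}

The regularity statement of \cite{kas} is the case where there are no backward arrows. We can now give the corrected form of the conjecture.

\begin{thm}\label{thm:reduction}
For every $\mu$ there is a unique expansion
\begin{equation}\label{eq:reduction}
\Co_{p(\mu)}[E_\mu]=\sum_{\nu\in F(\mu)\ {\rm regular}}\gamma_{\mu\nu}\,E_\nu(z;q_0,t),
\end{equation}
and $\gamma_{\mu\nu}=0$ unless $\nu\preceq\mu$. Explicitly, translate so that the fibre is large, and put $\overline{\cE}_\kappa=\Co_N[\cE_\kappa]$, which is a non-zero multiple of $\Co_{p(\kappa)}[E_\kappa]$. Then
\begin{equation}\label{eq:chains}
\overline{\cE}_\mu=\sum_{\nu\ {\rm regular}}C_{\mu\nu}\,\overline{\cE}_\nu,\qquad
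C_{\mu\nu}=\sum(-1)^k\prod_{j=1}^k\frac{g_{\kappa_{j-1}}(\kappa_j)}{g_{\kappa_{j-1}}(\kappa_{j-1})}\in\mathbb{Q},
\end{equation}
where the last sum is over chains $\mu=\kappa_0\lhd\dots\lhd\kappa_k=\nu$ with $k\geq0$ and $\kappa_0,\dots,\kappa_{k-1}$ not regular. Moreover
\begin{equation}\label{eq:rule}
\sum_{\nu\ {\rm regular}}C_{\mu\nu}\,\Phi(\nu)=\Phi(\mu).
\end{equation}
\end{thm}

\begin{proof}
By Proposition \ref{prop:lattice}, $\sum_\nu f(\nu)\overline{\cE}_\nu=0$ if and only if $f\in V_{N-1}$. If $\kappa$ is not regular, then $c(\kappa)<N$. Taking $f=g_\kappa$ gives
\[
\overline{\cE}_\kappa=-\sum_{\nu\rhd\kappa}\frac{g_\kappa(\nu)}{g_\kappa(\kappa)}\,\overline{\cE}_\nu .
\]
Iteration gives \eqref{eq:chains}, and hence \eqref{eq:reduction}. The $E_\nu(z;q_0,t)$ have distinct leading monomials, which gives uniqueness. If $\nu$ is $\prec$-maximal with $\gamma_{\mu\nu}\neq0$, then $z^\nu$ occurs in $E_\mu$, so $\nu\preceq\mu$. Lastly, \eqref{eq:chains} shows that $\mathbf{1}_\mu-\sum_\nu C_{\mu\nu}\mathbf{1}_\nu\in V_{N-1}$, and Lemma \ref{lem:sum} gives \eqref{eq:rule}.
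\end{proof}

Thus every fibre has a regular member, and the regular members are those which maximize $c$. Whenever \eqref{eq:chains} has a single term, \eqref{eq:rule} gives its coefficient as the product $\Phi(\mu)/\Phi(\nu)$.

\section{The range of validity of the conjecture}\label{se:range}

\begin{thm}\label{thm:range}
{\rm(i)} If $a=1$ or $n<2a$, every fibre has exactly one regular member $\nu$. Hence $\Co_{p(\mu)}[E_\mu]\propto E_\nu(z;q_0,t)$ for all $\mu$ in that fibre.

{\rm(ii)} If $a\geq2$ and $n\geq2a$, there is an anti-partition $\delta$ with $p(\delta)=1$ whose expansion \eqref{eq:reduction} has two non-zero terms. Their indices $\nu'$ and $\nu''$ have decreasing rearrangements that are incomparable in dominance.

Consequently \cite[Conjecture 3.8]{CGW} holds for all compositions of length $n$ at $m=a/b$, in lowest terms, if and only if $a=1$ or $n<2a$.
\end{thm}

\begin{proof}
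{\bf The case $a=1$.} Every vertex carries a loop, so $W=n$. Labelling vertices by rank, \eqref{eq:H} gives
\begin{equation}\label{eq:a1}
p(\mu)=\#\{r<s:\ x_s<x_r<x_s+1\}.
\end{equation}
Cut the set of heights into {\it clusters} at all gaps longer than $1$. No arrow leads to a higher cluster, so every Hamiltonian path visits the clusters from top to bottom. Neighbouring heights in a cluster differ by less than $1$. Hence \eqref{eq:a1} vanishes exactly when each cluster is traversed in increasing order, and this ordering is indeed a path.

\smallskip
{\bf The case $n<2a$.} If $n\leq a$, each fibre is a single point. Let $n=a+e$ with $0<e<a$. The colours $1,\dots,e$ have two vertices each, and the others have one. Call a colour {\it ascending} in a path if its lower vertex comes first. A path is determined by its set of ascending colours. We regard $0$ and $e+1$ as distinct labels which are never ascending.

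For $0\leq r\leq e$, say that $r$ is {\it linked} to $r+1$ if the pair from the lowest vertex of colour $r$ to the highest vertex of colour $r+1$ is missing. If they are not linked, all arrows between the two colours are present and impose no constraint. If they are linked, both must be ascending or both not. In that case the arrows used do not depend on which alternative holds, and they are present because the fibre is non-empty.

The links cut $\{0,\dots,e+1\}$ into intervals. An interval containing $0$ or $e+1$ is {\it frozen}: it is never ascending. Each of the other intervals may independently be ascending or not. An ascending interval of size $k$ contributes $k$ ascents and $k-1$ missing forward pairs, and there are no further ascents or missing forward pairs. By \eqref{eq:c}, $c$ is the number of ascending intervals. It has a unique maximizer, in which all non-frozen intervals ascend.

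\smallskip
{\bf The case $a\geq2$, $n\geq2a$.} First let $n=2a$, and take
\[
\delta=b\cdot(0^{a-1},1,2^{a-1},3),\qquad
\nu'=b\cdot(0^{a-1},2^{a+1}),\qquad
\nu''=b\cdot(1^{2a-1},3).
\]
Here $m\delta_i+w_\delta(i)=a+1+i$, and the vertex $i$ has colour $i+1$. So $i\to j$ exactly when $j\equiv i+1$ and $j\leq i+1$. The paths of the fibre start at $a$ or $2a$, and can move up only in unit steps. There are three of them:
\[
(2a,\ a+1,\dots,2a-1,\ a,\ 1,\dots,a-1),\qquad
(a,\dots,2a,\ 1,\dots,a-1),\qquad
(2a,\ 1,\dots,2a-1).
\]
They correspond to $\delta$, $\nu'$ and $\nu''$. They have $0$, $1$ and $a-1$ ascents, and $0$, $0$ and $a-2$ missing forward pairs. Thus $c(\delta)=0$ and $c(\nu')=c(\nu'')=1$. It follows that $N=1$, that $\nu'$ and $\nu''$ are regular, and that $p(\delta)=1$. Since $g_\delta=1$, we have on the translated fibre
\begin{equation}\label{eq:three}
\overline{\cE}_\delta=-\overline{\cE}_{\nu'}-\overline{\cE}_{\nu''}.
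\end{equation}
The partitions $(2^{a+1},0^{a-1})$ and $(3,1^{2a-1})$ are incomparable, as $2<3$ and $2a+2>a+3$.

For $n>2a$, append the same parts $M_1\ll\dots\ll M_{n-2a}$, all much larger than $3b$, to the three compositions. No arrow enters a new vertex from below, so every path begins with the new vertices in decreasing order. They take part in no ascent and no missing forward pair. The rest of the argument is unchanged.

The last assertion follows because the $E_\nu(z;q_0,t)$, for $\nu$ regular, are linearly independent.
\end{proof}

\begin{remark}
Take $a=2$, $b=1$, $n=4$. Translation multiplies the three hook products by the same non-zero factor at $q_0=t^{-2}$, so \eqref{eq:three} holds without translating. The powers of $t$ in $\cE_\delta,\cE_{\nu'},\cE_{\nu''}$ are $t^4,t^6,t^6$, and
\begin{align*}
h_{(0,1,2,3)}&=(1-qt)^3(1-q^2t^2)^2(1-q^3t^3),\\
h_{(0,2,2,2)}&=(1-qt^2)(1-q)(1-qt)(1-q^2t)(1-q^2t^2)(1-q^2t^3),\\
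h_{(1,1,1,3)}&=(1-qt^2)(1-q)^2(1-qt)(1-q^2t^3)(1-q^3t^3).
\end{align*}
Substituting $q=t^{-2}$ gives \eqref{eq:example}.
\end{remark}

\section{Dualities in arbitrary rank}

We return to the mASEP, and remove the conjectural hypothesis from the construction of \cite{CGW}.

The ASEP polynomials are defined by $f_\delta=E_\delta$ for anti-partitions $\delta$, and $f_{s_i\mu}=T_i^{-1}f_\mu$ when $\mu_i<\mu_{i+1}$. Let $\theta_i(\mu)$ be $1$, $\frac12$ or $0$ according as $\mu_i$ is greater than, equal to or less than $\mu_{i+1}$. Then \cite[Section 3]{CGW}
\begin{equation}\label{eq:exch}
(T_i-t)f_\mu=t^{\theta_i(s_i\mu)}f_{s_i\mu}-t^{\theta_i(\mu)}f_\mu .
\end{equation}
A function $\psi$ on $\sigma(\epsilon)\times\sigma(\delta)$ is a {\it local mASEP duality function} if, for all $1\leq i<n$,
\begin{equation}\label{eq:dual}
t^{\theta_i(\nu)}\big(\psi(s_i\nu,\mu)-\psi(\nu,\mu)\big)
=t^{\theta_i(s_i\mu)}\psi(\nu,s_i\mu)-t^{\theta_i(\mu)}\psi(\nu,\mu).
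\end{equation}

\begin{thm}\label{thm:duality}
Let $\delta$ be any anti-partition, and put $p=H(\delta)-W(\delta)$. Every $f_\mu$ with $\mu\in\sigma(\delta)$ has a pole of order exactly $p$ at $q_0$. Let $\epsilon$ be an anti-partition such that $\epsilon^+$ is maximal for dominance in $\{\nu^+:\gamma_{\delta\nu}\neq0\}$. Then
\[
\psi(\nu,\mu)=\text{the coefficient of }z^\nu\text{ in }\Co_p[f_\mu],\qquad
\nu\in\sigma(\epsilon),\quad\mu\in\sigma(\delta),
\]
is a non-zero local mASEP duality function.
\end{thm}

\begin{proof}
The $T_i$ are invertible and independent of $q$. So the first claim follows from Theorem \ref{thm:order}, and the polynomials $\Co_p[f_\mu]$ satisfy \eqref{eq:exch}. From the definition of $T_i$,
\[
(T_i-t)z^\nu=t^{\theta_i(s_i\nu)}z^{s_i\nu}-t^{\theta_i(\nu)}z^\nu+\sum_{\kappa^+<\nu^+}(*)\,z^\kappa .
\]
By this formula, \eqref{eq:reduction} and the maximality of $\epsilon^+$, no $\Co_p[f_\mu]$ contains a monomial $z^\kappa$ with $\kappa^+>\epsilon^+$. Hence for $\nu\in\sigma(\epsilon)$ the coefficient of $z^\nu$ in $(T_i-t)\Co_p[f_\mu]$ is the left hand side of \eqref{eq:dual}. By \eqref{eq:exch} it is also the right hand side. If $\nu$ is $\prec$-maximal in $\sigma(\epsilon)$ with $\gamma_{\delta\nu}\neq0$, then $\psi(\nu,\delta)=\gamma_{\delta\nu}\neq0$.
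\end{proof}

For example, the single pole \eqref{eq:example} produces two dualities, one for each of its sectors. It remains to decide when one sector suffices.

\begin{thm}\label{thm:sector}
The following statement holds if and only if $a=1$ or $n<2a$. For every anti-partition $\delta$ of length $n$ there is an anti-partition $\epsilon$ such that no $f_\nu$ with $\nu\in\sigma(\epsilon)$ has a pole at $q_0$, and
\begin{equation}\label{eq:sector}
\Co_{p(\delta)}[f_\mu]=\sum_{\nu\in\sigma(\epsilon)}\psi(\nu,\mu)\,f_\nu(z;q_0,t)\qquad\text{for all }\mu\in\sigma(\delta),
\end{equation}
for suitable coefficients $\psi(\nu,\mu)$. In this range $\epsilon=\kappa^-$, where $\kappa$ is the regular member of $F(\delta)$.
\end{thm}

\begin{proof}
Among the sectors of the monomials in a non-zero sum of the form \eqref{eq:sector}, there is a unique maximal one. In the example of Theorem \ref{thm:range}(ii) there are two. So the condition is necessary.

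Now let $a=1$ or $n<2a$. It suffices to prove that $\epsilon=\kappa^-$ is regular. Indeed, all $f_\nu$ with $\nu\in\sigma(\epsilon)$ are then pole-free. The polynomial $E_\kappa$ is a linear combination of them \cite[Proposition 3.10]{CGW}, and the coefficients are pole-free because the $f_\nu$ are monic and triangular. This gives \eqref{eq:sector} for $\mu=\delta$, and the operators $T_i^{-1}$ give the other $\mu$.

For a composition with decreasing rearrangement $\lambda$, label the vertices by rank and put $S_r=m\lambda_r+r$. The number $S$ attached to a given vertex of the graph is the same throughout a fibre. By \eqref{eq:height}, an ascent $(r,s)$ has $S_r\leq S_s$, and a backward arrow $s\to r$ has $S_r\leq S_s+1$. For an anti-partition both conditions are also sufficient, since larger parts have larger indices. Two facts follow:
\begin{itemize}
\item[(A)] An ascent of $\kappa$ is an ascent of $\epsilon$.
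\item[(B)] If a missing pair is backward for both $\delta$ and $\kappa$, and has ranks $(s,r)$ in $\kappa$, then $(s,r)$ is missing for $\epsilon$.
\end{itemize}

Let $a=1$ and $r<s$. If the vertices of these ranks in $\kappa$ lie in the same cluster, (A) applies. Otherwise (B) applies. So \eqref{eq:a1} gives $p(\epsilon)=0$.

For $n\leq a$ there are no poles, so let $n=a+e$ with $0<e<a$. Then $H(\epsilon)$ counts those $r\in\{1,\dots,e+1\}$ for which $r+a-1\to r$ is an arrow and $(r,r+a)$ is not an ascent. Consider the intervals of the fibre $F(\delta)$. Fact (A) excludes every $r$ in a non-frozen interval. Fact (B) excludes $r$ whenever $r-1$ and $r$ lie in the same frozen interval. Only the first element of the interval containing $e+1$ can remain, so $H(\epsilon)\leq1$. If $H(\epsilon)=1$, the backward arrow closes a wheel. In either case $p(\epsilon)=0$.
\end{proof}

\begin{remark}
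Solutions of \eqref{eq:dual} correspond to homomorphisms between permutation modules of the Hecke algebra, and these are described in \cite{DJ}. We do not claim that the functions $\psi$ lie outside the span of known dualities; Theorem \ref{thm:duality} shows that the reduction method always produces one. Also, \eqref{eq:chains} is an alternating sum. We do not have a cancellation-free formula for $C_{\mu\nu}$ or for $\psi$ in general.
\end{remark}

\section{Poles of symmetric Macdonald polynomials}\label{se:sym}

Proposition \ref{prop:lattice} also answers, for Macdonald polynomials, the question of how the pole order depends on the number of variables. Let $\lambda$ be a partition with $n$ parts, zeros included, and put $S_r=m\lambda_r+r$. Let $\Gamma^*$ be the graph on $\{1,\dots,n\}$ with $r\to s$ when $s\equiv r+1$ and $S_s\leq S_r+1$. Let $W^*$ be its largest number of disjoint cycles of length $a$.

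\begin{thm}
With the convention $\lambda_{n+1}=-\infty$, the pole of $P_\lambda(z_1,\dots,z_n;q,t)$ at $q_0$ has order
\[
\#\big\{(r,l):\ r,l\geq1,\ \ r+al\leq n+1,\ \ \lambda_r-\lambda_{r+al-1}\leq bl<\lambda_r-\lambda_{r+al}\big\}-W^* .
\]
\end{thm}

\begin{proof}
The first term is $H(\lambda^-)$. Translate so that all fibres meeting $\sigma(\lambda)$ are large. For such a fibre $F$, let $d_F$ be the least $d$ such that the indicator function of $F\cap\sigma(\lambda)$ lies in $V_d$. The projections onto fibres preserve $\mathcal{P}$. So by \eqref{eq:known} and Proposition \ref{prop:lattice}, the order of the pole is $\max_Fd_F-c(\lambda)$.

Label vertices by rank. For every $\mu\in\sigma(\lambda)$, the graph $\Gamma_\mu$ is a subgraph of $\Gamma^*$. Equality holds for the rearrangement $\lambda^*$ in which the $S_r$ increase weakly from left to right. Thus each $F$ is a subset of the set of paths $F^*=F(\lambda^*)$. A path $(r_1,\dots,r_n)$ belongs to $\sigma(\lambda)$ exactly when $S_{r_j}=S_j$ for all $j$. Hence the indicator functions are restrictions of the one on $F^*$, and the maximum is $d_{F^*}$.

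Call $r<s$ {\it twins} if $r\equiv s$ and $S_r=S_s$. Let $k$ be the number of such pairs, and $\Delta$ the product of $w(r)-w(s)$ over them. The group generated by transpositions of twins acts on $\Gamma^*$ by automorphisms, and $O=F^*\cap\sigma(\lambda)$ is a single free orbit.

Both $\Phi$ and $\Delta$ alternate under this group, so $\sum_O\Phi\Delta\neq0$. By Lemma \ref{lem:sum}, $d_{F^*}+k\geq N$. Conversely, take a polynomial of degree at most $N$ that represents the indicator function of one point of $O$. Antisymmetrize it over the group and divide by $\Delta$. The result has degree at most $N-k$, is a non-zero constant on $O$, and vanishes on $F^*\setminus O$. So $d_{F^*}=N-k$.

By Lemma \ref{lem:count}, $N+W^*$ is the number of backward arrows of $\Gamma^*$ minus its number of missing forward pairs. Now $\Gamma_\lambda$ has the same forward arrows as $\Gamma^*$, and $\Gamma_{\lambda^-}$ has the same backward arrows as $\Gamma^*$. Moreover $\lambda^-$ has $k$ more ascents than $\lambda$. Therefore \eqref{eq:H} and \eqref{eq:c} give $N-k-c(\lambda)=H(\lambda^-)-W^*$.
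\end{proof}

\end{document}
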